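\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fib}{Fib}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}\newcommand{\oo}{\mathfrak o}
\newcommand{\KK}{\mathrm{KK}}\newcommand{\Orb}{\mathbf{Orb}}

\title{$K$-theory of crossed products: $p$-completion and tensor powers of Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Bunke showed that the $K$-theory of a crossed product by a cyclic $p$-group is $p$-adically a spectrum of homotopy orbits. We extend this to an optimal statement for all finite groups and all families of subgroups. We then solve his open problem of calculating $K_*(\cO_{\ell+1}^{\otimes C_p}\rtimes C_p)$ for $p\mid\ell$, and obtain closed formulas for all cyclic groups of squarefree order and all $\ell$. For an arbitrary finite group $G$ and finite $G$-set $Z$ we determine $K_*(\cO_{\ell+1}^{\otimes Z}\rtimes G)$ for every prime power $\ell>|Z|^3$.
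\end{abstract}
\tableofcontents

\section{Introduction}

Suppose that a finite group $G$ acts on a $C^*$-algebra $A$. Then $G$ acts on the spectrum $K(A)$, and there is an assembly map
\begin{equation}\label{ass}
\colim_{BG}K(A)\to K(A\rtimes G)\ .
\end{equation}
We ask how far this map is from an equivalence, and whether the homotopy groups of its target can be written down in cases of interest.

\begin{ex}
If $G$ is a cyclic $p$-group, then the $p$-completion $L_p$ turns \eqref{ass} into an equivalence, by a theorem of Bunke \cite[Thm.~1.23]{B}. The completion cannot be omitted \cite[Ex.~1.24]{B}.
\end{ex}

To an object $A$ of the stable $\infty$-category $\KK^G$, Bunke attaches a functor $K^G_A$ on the orbit category with values $K^G_A(G/H)\simeq K(A\rtimes H)$. Every family $\cF$ of subgroups gives an assembly map from $\colim_{G_\cF\Orb}K^G_A$ to $K(A\rtimes G)$, and the trivial family gives \eqref{ass}. Let $\xi_H:=\Lambda_{-1}(\C[H]\ominus\C)$ in the representation ring $R(H)$, and let $W_G(H):=N_G(H)/H$.

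\begin{theorem}\label{A}
For every finite group $G$, prime $p$ and family $\cF$ there is an equivalence, natural in $A\in\KK^G$,
$$L_p\colim_{G_\cF\Orb}K^G_A\simeq\bigoplus_{(C)}L_p\colim_{BW_G(C)}K(A\rtimes C)[\xi_C^{-1}]\ ,$$
where $(C)$ runs over the conjugacy classes of cyclic groups in $\cF$ of order prime to $p$. Inclusions of families induce the inclusions of summands.

Thus every assembly map is $p$-adically split injective. It is a $p$-adic equivalence for all $A$ if and only if $\cF$ contains all cyclic subgroups of order prime to $p$. For \eqref{ass} this happens if and only if $G$ is a $p$-group.
\end{theorem}

\begin{rem}
The proof is short. It combines \cite[Thm.~1.12]{B} with Dress's idempotents \cite{D}. For the reduction to cyclic subgroups see also \cite{AK,MNN}, and for a splitting after inverting $|G|$ see \cite{MN}. The same index set describes the Bousfield class of $KU_G/p$ in equivariant homotopy theory \cite[Sec.~7]{Li}. The main contribution of this paper lies in the calculations that follow.
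\end{rem}

For a non-empty finite $G$-set $Z$ and $\ell\ge1$, let $G$ permute the factors in the tensor power of the Cuntz algebra, and set
$$K_i(G,Z,\ell):=K_i(\cO_{\ell+1}^{\otimes Z}\rtimes G)\ ,\qquad i\in\Z/2\ .$$

\begin{ex}
Chakraborty, Echterhoff, Kranz and Nishikawa show that these groups vanish after inverting $\ell$. They ask whether, for $Z=G$, they can be computed for all finite, or at least all cyclic, groups \cite[Sec.~4]{CEKN}. For $G=Z=C_2$ and even $\ell$, Izumi \cite{I} found $K_0\cong\Z/2\ell\oplus\Z/\frac\ell2$ and $K_1=0$. Bunke calculated the case $G=Z=C_p$ with $p\nmid\ell$ \cite[Cor.~1.21]{B}. For $p\mid\ell$ he reports an unpublished result of Kranz and Nishikawa for $p=3$, and states the case $p\ge5$ as an open problem \cite[Ex.~1.25]{B}.
\end{ex}

\begin{theorem}\label{B}
Let $p$ be an odd prime dividing $\ell$, and $a:=\frac{2^{p-1}-(p-1)^2}{2p}$. Then
\begin{align*}
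K_0(\cO_{\ell+1}^{\otimes C_p}\rtimes C_p)&\cong\big(\Z/p\ell\oplus\Z/\tfrac{\ell}{p}\big)^{(p+1)/2}\oplus(\Z/\ell)^{a+p-3}\ ,\\
K_1(\cO_{\ell+1}^{\otimes C_p}\rtimes C_p)&\cong(\Z/\ell)^{a}\ .
\end{align*}
\end{theorem}

For $\ell=p$ the first values are as follows.
$$\begin{array}{|c||c|c|c|c|}\hline
p&3&5&7&11\\\hline
K_0&(\Z/9)^2&(\Z/25)^3\oplus(\Z/5)^2&(\Z/49)^4\oplus(\Z/7)^6&(\Z/121)^6\oplus(\Z/11)^{50}\\\hline
K_1&0&0&(\Z/7)^2&(\Z/11)^{42}\\\hline
\end{array}$$

\begin{rem}
This extends Izumi's algorithm \cite{I} to all primes. An algebra $B$ in the bootstrap class with finitely generated $K$-theory is $KK$-equivalent to a finite sum of copies of $\C$, Cuntz algebras and their suspensions. Then $B^{\otimes C_p}$ is the sum of the powers of these summands and of induced algebras. For odd $p$ the power of a suspension is the suspension of the power, by Bott periodicity.
\end{rem}

We turn to other groups. By Proposition \ref{gen}, $K_i(G,Z,\ell)$ is the sum of the corresponding groups for the prime power factors of $\ell$, so it is enough to treat prime powers. Let $U_Z$ be the kernel of the augmentation $\Z[Z]\to\Z$, let $Z/g$ be the set of orbits of $\langle g\rangle$, and put
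$$r_i(G,Z):=\sum_{(g)}\ \sum_{k\equiv i\ (2)}\operatorname{rk}(\Lambda^kU_{Z/g})^{C_G(g)}\ ,$$
where $(g)$ runs over the conjugacy classes and $C_G(g)$ is the centralizer. Averaging $\det(1\pm g)$ gives
$$r_i(n):=r_i(C_n,C_n)=\sum_{d\mid n}\varphi(n/d)\Big(\frac{(-1)^i\varphi(d)}2+\frac1{4d}\sum_{e\mid d,\ e\text{ odd}}\varphi(e)2^{d/e}\Big)\ .$$
The next theorem covers all squarefree $n$ and all $\ell$.

\begin{theorem}\label{C}
Let $\ell>1$ be a power of $p$, and assume $p^2\nmid n$. Put $s_i:=\lfloor\frac{p+1}2\rfloor\, r_i(n/p)$ if $p\mid n$. Then
$$K_i(\cO_{\ell+1}^{\otimes C_n}\rtimes C_n)\cong\begin{cases}(\Z/\ell)^{r_i(n)}&p\nmid n\ ,\\ \big(\Z/p\ell\oplus\Z/\frac\ell p\big)^{s_i}\oplus(\Z/\ell)^{r_i(n)-2s_i}&p\mid n\ .\end{cases}$$
\end{theorem}

For general $G$ and $Z$ the answer is governed by one linear map that does not depend on $\ell$. Let $\T$ be the circle and $L^*:=K^*_G(\T^Z\times\R^Z)$. This is a lattice, which Karoubi's work \cite{K} describes by projective representations of the stabilizers of subsets of $Z$. The Chern character \cite{AS2} is an isomorphism
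$$L^*\otimes\C\cong\Big(\bigoplus_{g\in G}H_c^*(\T^{Z/g}\times\R^{Z/g};\C)\Big)^G\ .$$
For $O\in Z/g$ let $\eta_O\in H^1(\T^{Z/g})$ be the class of the $O$-th coordinate. Let $\partial$ act on the $g$-th summand as multiplication by $\sum_{O}\eta_O$. It is an exact differential, it preserves $L\otimes\Q$ by \eqref{delta}, and $\partial:L^{i-1}\otimes\Q\to L^i\otimes\Q$ has rank $r_i=r_i(G,Z)$. Let $c_{i,1},\dots,c_{i,r_i}\in\Q_{>0}$ be its non-zero elementary divisors with respect to $L^{i-1}$ and $L^i$.

\begin{theorem}\label{D}
Let $G$ be any finite group and $Z$ any non-empty finite $G$-set. If $\ell>|Z|^3$ is a power of $p$, then all $c_{i,j}\ell$ lie in $p\Z_p$, and
$$K_i(\cO_{\ell+1}^{\otimes Z}\rtimes G)\cong\bigoplus_{j=1}^{r_i}\Z_p/c_{i,j}\ell\,\Z_p\ .$$
\end{theorem}

\begin{rem}
For given $G$ and $Z$, Theorem \ref{D} leaves out finitely many prime powers. We do not have a formula for these in general, and we do not claim that the bound $|Z|^3$ is optimal. The first cyclic case that remains open is $C_4$ with $\ell\in\{2,4,\dots,64\}$. For all $G$, $Z$ and $\ell$ we do show that $\ell|Z|$ annihilates the groups and that $|K_0|/|K_1|=\ell^{r_0-r_1}$.

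The closest topological result is McClure's calculation of the $K$-theory of extended powers for the symmetric groups \cite{Mc}. It already exhibits torsion of orders $p\ell$ and $\ell/p$. His description of free algebras is an input for Theorem \ref{D}.
\end{rem}

\section{The assembly maps after p-completion}

We use the following results of \cite[Sec.~3 and Thm.~1.12]{B}. The functor $K^G_A$ takes values in modules over a commutative ring spectrum with $\pi_0=R(G)$. Its restriction to the orbits over $G/H$ is $K^H_A$, on which $R(G)$ acts through $R(H)$. The cofibre of the assembly map of $K^H_A$ for the family of proper subgroups is $\Phi^H:=K(A\rtimes H)[\xi_H^{-1}]$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\cF'\subset\cF$ be families that differ by one conjugacy class $(H)$, and let $j$ be the inclusion of their orbit categories. The cofibre of $j_!j^*K^G_A\to K^G_A$ vanishes on $G_{\cF'}\Orb$ and has the value $\Phi^H$ at $G/H$. This defines the action of $W_G(H)$ on $\Phi^H$. Since $G/H$ maps to no orbit in $G_{\cF'}\Orb$, the cofibre is left Kan extended from $BW_G(H)$. We get a cofibre sequence
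\begin{equation}\label{adj}
\colim_{G_{\cF'}\Orb}K^G_A\to\colim_{G_\cF\Orb}K^G_A\to\colim_{BW_G(H)}\Phi^H\ .
\end{equation}
The character of $\xi_H$ is $g\mapsto\det(1-g\mid\C[H]\ominus\C)$. It equals $|H|$ if $g$ generates $H$, and $0$ otherwise.\footnote{In \cite[Sec.~5.2]{B} the value at a generator of $C_n$ is given as the value at $1$ of the $n$-th cyclotomic polynomial. The correct value is $n$. The results quoted here are not affected.} So $\Phi^H=0$ if $H$ is not cyclic. Moreover $\xi_H^2=|H|\xi_H$, so $|H|$ is invertible on $\Phi^H$. Hence $L_p$ kills the third term of \eqref{adj} unless $H$ is cyclic of order prime to $p$.

For a cyclic subgroup $C$ of order prime to $p$, let $\epsilon_C$ be the characteristic function of the set of elements whose prime-to-$p$ part generates a conjugate of $C$. It lies in $R(G)_{(p)}$, being the permutation character of Dress's idempotent for $C$ \cite{D}. The $\epsilon_C$ are orthogonal idempotents with sum $1$, so they split every $p$-complete module naturally.

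If $H$ is also cyclic of order prime to $p$, then $\epsilon_C\xi_H$ equals $\xi_H$ if $H$ is conjugate to $C$, and $0$ otherwise. So the completed third term of \eqref{adj} coincides with its $\epsilon_H$-summand. We now add one conjugacy class at a time. The $\epsilon_C$-summand of $L_p\colim_{G_\cF\Orb}K^G_A$ is zero until $(C)$ is added. It then becomes $L_p\colim_{BW_G(C)}\Phi^C$, and it does not change afterwards. This proves the decomposition. The condition on $\cF$ is necessary, because for $A=\C$ each summand $\epsilon_C(R(G)\otimes\Z_p)$ is non-zero.
\end{proof}

\section{Tensor powers}\label{powers}

\subsection{A filtration}

The power $(-)^{\otimes Z}$ descends to a symmetric monoidal functor $\KK\to\KK^G$, see \cite[Lem.~2.1]{CEKN} and \cite[Sec.~2.2]{B}. Let $M_\ell$ be the Moore space $S^1\cup_\ell e^2$ with its base point removed. Then $B_\ell:=C_0(M_\ell)$ is $KK$-equivalent to $\cO_{\ell+1}$. By the universal coefficient theorem, $\ell\cdot\mathrm{id}=0$ on $B_\ell$ and $B_\ell\otimes B_\ell\simeq B_\ell\oplus\Sigma B_\ell$. We put $Y=Y(\ell):=C_0(M_\ell^Z)$, so that $K_i:=K_i(G,Z,\ell)\cong K_i^G(Y)$.

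We use the tower of \cite[Sec.~2.3]{B}. Let $Y_k\subseteq Y$ be the ideal of the open set where at most $k$ coordinates lie in the $1$-cell. Then
\begin{equation}\label{gr}
Y_k/Y_{k-1}\cong\bigoplus_{F\subseteq Z,\ |F|=k}C_0(\R^F\times\C^{Z\setminus F})\ .
\end{equation}
The equivariant $K$-groups of a real representation of a finite group are finitely generated and free \cite{K,EP}. So the same holds for \eqref{gr}.

\begin{lem}\label{noneq}
The non-equivariant $K$-theory $K_*(Y)$ is a $\Z/\ell$-module. It has a $G$-invariant filtration whose subquotients are the groups $\Lambda^kU_Z/\ell$, in degree $k$ modulo $2$.
\end{lem}
\begin{proof}
The first page of the spectral sequence of the filtration is $\Lambda^*\Z[Z]$. Its differential is $\ell\iota$, where $\iota$ is contraction with the augmentation. Since $\iota$ is exact with kernel $\Lambda^*U_Z$, the second page is $\Lambda^*U_Z/\ell$. By the K\"unneth formula $K_*(Y)\cong(\Z/\ell)^{2^{|Z|-1}}$, so the spectral sequence degenerates there.
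\end{proof}

For $F\subseteq Z$ with stabilizer $G_F$, the $F$-th power of $\ell\in KK(\C,\C)$ is the class $N_F\in R(G_F)$ of $(\C^\ell)^{\otimes F}$. Its character is $g\mapsto\ell^{|F/g|}$. The characteristic map of the $2$-cell induces a filtered homomorphism
$$\phi:Y(\ell)\to Y(1)\simeq0\ .$$
On the summand $F$ of \eqref{gr} it is the $F$-th power of a map of degree $\ell$, so it acts as $N_F$.

\subsection{Annihilators and orders}

\begin{prop}\label{gen}
\begin{enumerate}
\item The object $Y(\ell)$ of $\KK^G$ is annihilated by $\ell|Z|$ and by a power of $\ell$. For coprime $\ell,\ell'$ we have $Y(\ell\ell')\simeq Y(\ell)\oplus Y(\ell')$.
\item The groups $K_i$ are finite, and $|K_0|/|K_1|=\ell^{r_0-r_1}$.
\end{enumerate}
\end{prop}
\begin{proof}
For $F\neq\emptyset$ the class $N_F$ acts on $B_\ell^{\otimes F}$ as $(\ell\cdot\mathrm{id})^{\otimes F}=0$. Since $\prod_{j=1}^{|F|}(N_F-\ell^j)=0$, a power of $\ell$ kills $B_\ell^{\otimes F}$. In particular, the mixed terms in the expansion of $(B_\ell\oplus B_{\ell'})^{\otimes Z}$ vanish.

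Let $\xi_F:=\Lambda_{-1}(U_F\otimes\C)\in R(G_F)$. Its character is $|F|$ on elements that act transitively on $F$, and $0$ elsewhere. Summing over the $G$-orbits of non-empty subsets and comparing characters, we get
$$\sum_{[F]}\mathrm{ind}_{G_F}^G(\xi_FN_F)=\ell|Z|\ .$$
Each term annihilates $Y$ by Frobenius reciprocity. This proves (1).

The groups $K_i$ are finitely generated by \eqref{gr}, hence finite. The Chern character identifies the complexified equivariant $K$-theory of the sum of all subquotients \eqref{gr} with $\bigoplus_{(g)}(\Lambda^*\C[Z/g])^{C_G(g)}$. Here $\Lambda^k$ has parity $k$, and $\phi$ acts on it by $\ell^k$. Thus $\Sigma Y(\ell)$, the cofibre of $\phi$, has a finite filtration whose subquotients have finite $K$-groups. The alternating product of orders is multiplicative in exact sequences, so $|K_0|/|K_1|=\ell^{\chi}$ with
$$\chi=\sum_{(g)}\sum_k(-1)^{k+1}k\dim(\Lambda^k\C[Z/g])^{C_G(g)}\ .$$
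Inserting $\Lambda^k\C[Z/g]\cong(\Lambda^kU_{Z/g}\oplus\Lambda^{k-1}U_{Z/g})\otimes\C$ gives $\chi=r_0-r_1$.
\end{proof}

\section{The case of groups of prime order}

Let $G=Z=C_p$ with $p=2h+1$, and let $\ell>1$ be a power of $p$. We write $U:=U_Z$ and $R(G)=\Z[q]/(q^p-1)$, and we let $\zeta$ be a primitive $p$-th root of unity. Here $r_1=a$ and $r_0=a+2p-2$.

We have $\R^G\cong\R\oplus V$ for the complex representation $V=q+\dots+q^h$. By Bott periodicity $Y_0\simeq\C$ and $Y/Y_{p-1}\simeq\Sigma\C$ in $\KK^G$. For $0<k<p$ the subquotient $Y_k/Y_{k-1}$ is a sum of $\frac1p\binom pk$ copies of $\Sigma^kC(G)$.

\begin{lem}\label{K1}
We have $K_1\cong(\Z/\ell)^{r_1}$.
\end{lem}
\begin{proof}
In the equivariant spectral sequence the term of filtration $k$ has parity $k$. The contribution of $k=p$ to $K_1$ is a subgroup of $R(G)$, so it vanishes because $K_1$ is finite. For $0<k<p$ the first page is the group of coinvariants of the free module $\Lambda^k\Z[G]$. By naturality of the transfer, the first differential is induced by $\ell\iota$. For $k=1$ it sends the generator to $\ell$ times the regular representation, so it is injective.

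The modules $\Lambda^k\Z[G]$ for $0<k<p$ form the beginning of a free resolution of $\Z$, and $H_{k-1}(G;\Z)=0$ for odd $k\ge3$. So for odd $k<p$ the second page is a free $\Z/\ell$-module of rank $u_k:=\operatorname{rk}(\Lambda^kU)^G$. These ranks add up to $r_1$, whence $|K_1|\le\ell^{r_1}$.

Dimension shifting gives $\hat H^0(G;\Lambda^kU)\cong\hat H^{-k}(G;\Z)=0$ for odd $k<p$. Thus $\nu:=\sum_{g\in G}g$ maps $\Lambda^kU$ onto the $\Z$-direct summand $(\Lambda^kU)^G$, and the image of $\nu$ on $\Lambda^kU/\ell$ has order $\ell^{u_k}$. By Lemma \ref{noneq} we get $|\nu K_1(Y)|\ge\ell^{r_1}$.

But $\nu$ is the transfer $K_1(Y)\to K_1$ followed by restriction. So the transfer is surjective and $|K_1|=\ell^{r_1}$. Hence $K_1$ is a $\Z/\ell$-module, and the free modules on the second page are the subquotients of a filtration of it. Therefore it is free.
\end{proof}

\begin{lem}\label{modl}
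We have $K_0/\ell\oplus K_1/\ell\cong(\Z/\frac\ell p)^{h+1}\oplus(\Z/\ell)^{r_0+r_1-h-1}$.
\end{lem}
\begin{proof}
Coefficients in $\Z/\ell$ are obtained by tensoring with $B_\ell$, equipped with the trivial action. A $KU$-module with finite homotopy groups is a sum of shifted Moore modules. So the group in question is $K_0^G(Y;\Z/\ell)$.

\emph{Step 1: the free cells split off modulo $\ell$.} The non-equivariant group $K_*(Y;\Z/\ell)$ has order $\ell^{2^p}$, which is the order of the first page of its spectral sequence. Hence all non-equivariant boundary maps $K_*(Y_k/Y_{k-1})\to K_{*-1}(Y_{k-1})$ vanish modulo $\ell$. For $0<k<p$ the subquotient is induced, so by adjunction the morphism $Y_k/Y_{k-1}\to\Sigma Y_{k-1}$ is divisible by $\ell$ in $\KK^G$. It therefore vanishes after tensoring with $B_\ell$.

So $Y_{p-1}\otimes B_\ell$ is equivariantly the sum of its subquotients. Writing $b\in K_0^G(Y_{p-1})$ for the image of the Bott class of $Y_0$, we get
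\begin{equation}\label{split}
K_0^G(Y_{p-1};\Z/\ell)\cong(R(G)/\ell)\,b\oplus(\Z/\ell)^f\ ,\qquad f=\frac{2^{p-1}-1}{p}=r_0+r_1-p\ .
\end{equation}
Restriction to the trivial group respects this splitting. It is the augmentation on the first summand and injective on the second.

Let $y\in K_0^G(Y_{p-1})$ be the boundary of the Bott generator of $K_1^G(Y/Y_{p-1})\cong R(G)$. Its restriction vanishes modulo $\ell$, so we can write
$$y=y_0b+\ell z\ ,\qquad y_0\in R(G)\ ,\quad y_0(1)=0\ ,\quad z\in K_0^G(Y_{p-1})\ .$$
The long exact sequence then gives
\begin{equation}\label{coker}
K_0^G(Y;\Z/\ell)\cong R(G)/(\ell,y_0)\oplus(\Z/\ell)^f\ .
\end{equation}

\emph{Step 2: the class $y_0$.} Since $Y(1)\simeq0$, the boundary map identifies $K_0^G(Y_{p-1}(1))$ with $R(G)$. Under this identification $\phi(y)=N_G$.

The space $M_1$ is a closed half plane. So $Y_0(1)\subset Y_{p-1}(1)$ is the tensor product of $C_0(\R^G\times\R)$ with $C_0(\mathring\Delta)\subset C(\Delta)$, where $\Delta$ is the simplex with vertex set $G$. Since $\mathring\Delta\cong V$, the class $e:=\phi(b)$ is, up to a unit, the Euler class $\prod_{j=1}^h(1-q^j)$. We obtain
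$$N_G=y_0e+\ell\,\phi(z)\qquad\text{in }R(G)\ .$$
Evaluation at $q=1$ gives $\phi(z)(1)=\ell^{p-1}$. Hence $\phi(z)(\zeta)$ lies in the maximal ideal of $\Z_p[\zeta]$. Evaluation at $q=\zeta$ gives
$$y_0(\zeta)e(\zeta)=\ell\,(1-\phi(z)(\zeta))\ ,$$
which is $\ell$ times a unit. As $p$ is a unit multiple of $(\zeta-1)^{2h}$, the element $y_0(\zeta)$ is a unit multiple of $\frac\ell p(\zeta-1)^h$.

Evaluation at $\zeta$ is injective on the augmentation ideal of $R(G)\otimes\Z_p$, and units lift along it. So $y_0$ is a unit multiple of $\frac\ell p(q-1)^h$ in $R(G)\otimes\Z_p$. Using the basis $1,q-1,\dots,(q-1)^{p-1}$ and the relation $(q-1)^p\equiv0$ modulo $p$, we find
$$R(G)/(\ell,y_0)\cong(\Z/\ell)^h\oplus(\Z/\tfrac\ell p)^{h+1}\ .$$
Together with \eqref{split} and \eqref{coker} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
First let $\ell$ be a power of $p$. The two lemmas give
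$$K_0/\ell\cong(\Z/\tfrac\ell p)^{h+1}\oplus(\Z/\ell)^{r_0-h-1}\ .$$
By Proposition \ref{gen} and Lemma \ref{K1} we have $|K_0|=\ell^{r_0}$ and $p\ell K_0=0$. So $\ell K_0$ is elementary abelian of order $p^{h+1}$. This means that exactly $h+1$ of the summands $\Z/\ell$ of $K_0/\ell$ come from summands $\Z/p\ell$ of $K_0$. Since $r_0-2h-2=a+p-3$, this is the assertion.

In general, the part $\ell'$ of $\ell$ prime to $p$ contributes $(\Z/\ell')^{r_i}$ in degree $i$, by Proposition \ref{gen} and \cite[Cor.~1.21]{B}.
\end{proof}

\section{The case of arbitrary finite groups}

\subsection{Reduction to homotopy orbits}

Put $M_0:=\T\times\R$, so that $L=K_G^*(M_0^Z)$. The base point of $\T$ gives a splitting $C_0(M_0)\simeq C_0(\R)\oplus C_0(\C)$. Thus $L$ is the sum over $k$ of the $K$-groups of \eqref{gr}. We call $k$ the \emph{weight}. Under the Chern character, $\eta_O$ lowers the weight by $|O|$.

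Let $\delta$ be multiplication by the pull-back of the generator of $K^1(\T)$ along the product map $\det:\T^Z\to\T$. On the $g$-th summand it is multiplication by $\sum_O|O|\eta_O$. If $\delta_e$ denotes its component that lowers the weight by $e$, then
\begin{equation}\label{delta}
\partial=\sum_{e\ge1}e^{-1}\delta_e\ .
\end{equation}

For a finite group $H$ let $\hat K_H^*$ be $p$-complete Borel equivariant $K$-theory with compact supports. All spaces below have one-point compactifications of the homotopy type of finite equivariant CW-complexes. On these, $\hat K_H^*$ is the summand $\epsilon_1(K_H^*\otimes\Z_p)$, where $\epsilon_1$ is the characteristic function of the $p$-elements \cite{AS1}.

Let $\oo$ be the unramified extension of $\Z_p$ generated by the roots of unity whose order divides the prime-to-$p$ part of $|G|$. We embed it into $\C$. The following classical fact is a form of Theorem \ref{A} for commutative algebras.

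\begin{lem}\label{red}
For a $G$-space $S$ as above there is a natural isomorphism
$$K_G^*(S)\otimes\oo\cong\bigoplus_{(s)}\hat K^*_{C_G(s)}(S^s)\otimes_{\Z_p}\oo\ ,$$
where $(s)$ runs over the conjugacy classes of order prime to $p$. The Chern character of the $s$-component of a class at a $p$-element $u$ is the Chern character of that class at $su$.
\end{lem}
\begin{proof}
Restrict a bundle to $S^s$, decompose it into the eigenbundles $V_\lambda$ of $s$, and form $\sum_\lambda\lambda[V_\lambda]$. This defines a transformation of cohomology theories with the stated Chern character. It is enough to check orbits, and the orbit $G/H$ reduces to the case of a point for the group $H$.

For a point the map sends a class function $\chi$ to the functions $u\mapsto\chi(su)$, so it is injective. If $\psi\in R(C_G(s))\otimes\oo$ is supported on $p$-elements, then $\psi(s^{-1}\cdot)$ also lies in $R(C_G(s))\otimes\oo$. Its induction to $G$ is a preimage of $\psi$.
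\end{proof}

We have $(M_\ell^Z)^s=M_\ell^{Z/s}$. For $M_0$ the isomorphism of the lemma is compatible with $\partial$, since $(Z/s)/u=Z/su$. Extension of scalars to $\oo$ preserves elementary divisors. So Theorem \ref{D} follows by applying the next proposition to all pairs $(C_G(s),Z/s)$.

\begin{prop}\label{borel}
Let $H$ be a finite group, $Z$ a non-empty finite $H$-set, $\hat L:=\hat K_H^*(M_0^Z)$ and $\ell=p^v>|Z|^3$. Then $\ell\partial\hat L\subseteq p\hat L$, and $\hat K^i_H(M_\ell^Z)\cong\bigoplus_c\Z_p/c\ell$, where $c$ runs through the non-zero elementary divisors of $\partial$ from $\hat L^{i-1}$ to $\hat L^i$.
\end{prop}

\subsection{A Bockstein lemma}

From now on we work with $p$-complete $KU$-modules, and all tensor products and colimits are completed. Let $E:=L_pKU$, and let $E[x]$ be the free associative $E$-algebra on one generator. An $E[x]$-module is an $E$-module with an endomorphism. We write $E_c$ for $E$ with the endomorphism $c\in\Z_p$. The endomorphism spectrum of $E_0$ is $E\oplus\Sigma^{-1}E$. Its second summand is generated by the boundary map $Q:E_0\to\Sigma E_0$ of $E[x]/x^2$.

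Fix $m\ge1$, put $T:=E/p^m$, and let $\beta:T\to\Sigma T$ be the Bockstein.

\begin{lem}\label{bock}
There is a unit $u\in\Z/p^m$ with the following property. For every $t\in\Z_p$ there is an equivalence of $E[x]$-modules $E_{p^mt}\otimes T\simeq E_0\otimes T$ that carries $1\otimes\beta$ to $1\otimes\beta+ut\,Q\otimes1$.
\end{lem}
\begin{proof}
Choose a null-homotopy $\gamma$ of $p^m\cdot\mathrm{id}_T$. Then $t\gamma$ is a null-homotopy of the action of $x$, and this gives the equivalence. The maps $E_0\otimes T\to\Sigma E_0\otimes T$ form the group $[T,\Sigma T]\oplus[T,T]$, whose second summand is $\Z/p^m\cdot(Q\otimes1)$. The transported map has first component $\beta$. Its second component is the difference of the null-homotopies $\beta\circ t\gamma$ and $t\gamma\circ\beta$. This difference is linear in $t$, so it has the form $ut$.

Now take $t=1$ and apply $E_0\otimes_{E[x]}-$. The left-hand side becomes $T\otimes T$, where $1\otimes\beta:\pi_1\to\pi_0$ is an isomorphism of $\Z/p^m$. The right-hand side becomes $(E\oplus\Sigma E)\otimes T$, where $1\otimes\beta$ vanishes on homotopy groups. So $u$ is a unit.
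\end{proof}

\subsection{The universal family}

We use two published results.
\begin{enumerate}
\item For a finite group acting on a $p$-complete $KU$-module, the norm map from the completed homotopy orbits to the homotopy fixed points is an equivalence \cite{GS,HS}.
\item On $\pi_0$ of a $p$-complete commutative $E$-algebra there are natural operations $\psi$ and $\theta$, where $\psi(y)=y^p+p\theta(y)$ is a ring homomorphism. Let $R$ be the free such algebra on a generator $x$, graded so that $x$ has weight one. Then $\pi_*R=\pi_*E[x_0,x_1,\dots]$, where $x_j=\theta^j(x)$ has weight $p^j$ \cite{Mc,H}.
\end{enumerate}
For a commutative $E$-algebra $S$ and $y\in\pi_0S$ we set
$$D(S,y):=\colim_{BH}\big(\Sigma^{-1}\Fib(y:S\to S)\big)^{\otimes_SZ}\ .$$
This construction commutes with base change. By (1), the homotopy groups of $D(E,\ell)$ are $\hat K_H^*(M_\ell^Z)$, and those of $D(E,0)$ are $\hat L$.

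\begin{proof}[Proof of Proposition \ref{borel}]
Define $k$ by $p^k\le|Z|<p^{k+1}$ and put $m:=v-k$. The hypothesis implies $v\ge3k+1$. So $m\ge1$, and $\ell|Z|$ has valuation at most $v+k<2m$.

\emph{Step 1: only $x_0,\dots,x_k$ matter.} The graded $R$-module $D(R,x)$ has a finite filtration whose subquotients are the tensor products of $R$ with the weight summands of $D(E,0)$. Here $\Fib(0)\simeq E\oplus\Sigma^{-1}E$ is split as in the definition of the weight, since there are no non-zero maps between the two summands. As $\hat L$ is free over $\Z_p$, the module $D(R,x)$ is built from finitely many free cells of weights between $0$ and $|Z|$.

Let $P:=\bigotimes_{j=0}^kE[x_j]$. The product of the maps $E[x_j]\to R$ is a map of graded associative algebras $P\to R$. By (2) it is an equivalence in weights at most $|Z|$. So the attaching maps of the cells lift one after another, and
$$D(R,x)\simeq D'\otimes_PR$$
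for a graded $P$-module $D'$. For $c\in\Z_p$ it follows that
$$D(E,c)\simeq D'\otimes_P(E_{c_0}\otimes\dots\otimes E_{c_k})\ ,\qquad c_j:=\theta^j(c)\ .$$
Let $Q_j$ be the map $Q$ on the $j$-th factor for $c=0$. It induces an operator on $\hat L$ that lowers the weight by $p^j$.

\emph{Step 2: we have $Q_j=\pm\delta_{p^j}$ on $\hat L$, with a sign independent of $j$.} Take the group algebra $S:=E[w^{\pm1}]$ of $\Z$ and $y:=w-1$. Then $\Fib(y)$ is the cohomology of $\T$ with coefficients in the local system $S$ with monodromy $w$. Hence $D(S,y)$ is the Borel cohomology of $M_0^Z$ with coefficients in the pull-back of this local system along $\det$.

Let $\kappa$ be the boundary map of the cofibre sequence of $S$-modules $E\to S/y^2\to E$. As a map of local systems on $\T$ it is, up to sign, the generator of $K^1(\T)$. Therefore $\kappa$ acts on $\hat L$ as $\pm\delta$.

As a map of $P$-modules, $\kappa$ is a linear combination of the products $Q_J=\prod_{j\in J}Q_j$ over the subsets $J\subseteq\{0,\dots,k\}$ of odd size. Restricting to $E[x_j]$, we see that the coefficient of $Q_j$ is given by the action of $x_j$ on $\pi_0(S/y^2)$. Since $\psi(w)=w^p$, we have $\theta^j(y)\equiv y$ modulo $y^2$. So all these coefficients are $1$.

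The operator $Q_J$ lowers the weight by $\sum_{j\in J}p^j$, which is a power of $p$ only if $|J|=1$. Comparing weights proves the claim. The orbits of a $p$-element have $p$-power size, so \eqref{delta} gives
$$\partial=\pm\sum_{j=0}^kp^{-j}Q_j\qquad\text{on }\hat L\otimes\Q\ .$$
In particular $p^{-m}\ell\partial$ preserves $\hat L$.

\emph{Step 3: the Bockstein.} Take $c=\ell$. On $\Z_p$ we have $\theta(c)=(c-c^p)/p$. By induction on $j\le k$ we get $c_j\equiv\ell/p^j$ modulo $p^{2(v-j)}$. Hence $c_j=p^mt_j$ with $t_j\equiv\ell/p^{j+m}$ modulo $p^m$.

We apply Lemma \ref{bock} to the factors $E_{c_j}$ one at a time. The equivalence for the $j$-th factor commutes with the maps $Q_i$ for $i\ne j$, since these act on other tensor factors. We obtain
$$D(E,\ell)\otimes T\simeq D(E,0)\otimes T\ ,$$
and the Bockstein on the left corresponds to $1\otimes\beta+u\sum_jt_jQ_j$ on the right. On homotopy groups $1\otimes\beta$ vanishes on the right, because $\hat L$ is free. Thus
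\begin{equation}\label{B1}
\pi_*(D(E,\ell)\otimes T)\cong\hat L/p^m\ ,\qquad\text{with Bockstein }\pm u\,p^{-m}\ell\partial\ .
\end{equation}

\emph{Step 4: conclusion.} The homotopy groups of $D(E,\ell)$ are a summand of $K_*(H,Z,\ell)$. By Proposition \ref{gen}, $D(E,\ell)$ is therefore a finite sum of modules $\Sigma^iE/p^b$ with $0<b<2m$. The group in \eqref{B1} is free over $\Z/p^m$. So every $b$ is at least $m$, and the number of summands is half the rank of $\hat L$.

Each summand $\Sigma^iE/p^b$ contributes one elementary divisor $p^{b-m}\ne0$ in $\Z/p^m$ to the Bockstein with target in degree $i$. On the other hand $\partial$ is exact, so its rank is also half the rank of $\hat L$. Hence the numbers $p^{b-m}$ are all the non-zero elementary divisors of $p^{-m}\ell\partial$ over $\Z_p$, in the corresponding degrees. This proves the proposition, and with it Theorem \ref{D}.
\end{proof}

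\section{The case of cyclic groups of squarefree order}

\begin{proof}[Proof of Theorem \ref{C}]
Let $n'$ be the part of $n$ prime to $p$. Let $E_\oo$ be the \'etale extension of $E$ with $\pi_0=\oo$, put $X:=E_\oo/\ell$, and form tensor products over $E_\oo$. We apply Lemma \ref{red}. For $d\mid n'$ there are $\varphi(n'/d)$ elements $s$ of order $n'/d$. The subgroup $\langle s\rangle$ acts trivially on $Z/s$ and has order prime to $p$. So each such $s$ contributes the homotopy groups of
$$\colim_{BC_d}X^{\otimes C_d}\quad\text{if }p\nmid n\ ,\qquad\colim_{B(C_p\times C_d)}(X^{\otimes C_d})^{\otimes C_p}\quad\text{if }p\mid n\ .$$
Since $d$ is prime to $p$, an $E_\oo$-module with $C_d$-action is the sum of its isotypical components. By Lemma \ref{noneq},
\begin{equation}\label{iso}
X^{\otimes C_d}\simeq\bigoplus_{k}\ \bigoplus_{\chi}\Sigma^kX\otimes\chi\ ,
\end{equation}
where $\chi$ runs with multiplicity through the characters in $\Lambda^kU_{C_d}\otimes\oo$. This settles the case $p\nmid n$.

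Let $p\mid n$ and expand the $C_p$-th power of \eqref{iso}. The mixed terms are induced from $C_d$. They contribute shifted copies of $X$, in numbers that do not depend on $\ell$. A diagonal term $(\Sigma^kX)^{\otimes C_p}\otimes\chi^p$ contributes only if $\chi=1$. Summing over all $s$, there are $r_i(n')$ such terms with $k\equiv i$ modulo $2$.

For even $k$, the homotopy orbits of such a term have homotopy groups $K_*(C_p,C_p,\ell)\otimes\oo$, by Theorem \ref{A}. These are given by Theorem \ref{B}, or by \cite{I} if $p=2$. For odd $k$ the module $\Sigma^kX$ is dual to $X$. By the norm equivalence the homotopy orbits are then dual to the previous ones. So they have the same homotopy groups, with the two degrees exchanged.

It follows that $K_i$ is the sum of $(\Z/p\ell\oplus\Z/\frac\ell p)^{s_i}$ and a free $\Z/\ell$-module whose rank does not depend on the power $\ell$ of $p$. For large $\ell$ the total number of cyclic summands is $r_i(n)$, by Theorem \ref{D}. So this rank is $r_i(n)-2s_i$.
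\end{proof}

\begin{thebibliography}{CEKN}
\bibitem[AK]{AK} Y.~Arano and Y.~Kubota, A categorical perspective on the Atiyah--Segal completion theorem in KK-theory, \emph{J. Noncommut. Geom.} 12 (2018).
\bibitem[AS1]{AS1} M.~Atiyah and G.~Segal, Equivariant $K$-theory and completion, \emph{J. Differential Geom.} 3 (1969).
\bibitem[AS2]{AS2} M.~Atiyah and G.~Segal, On equivariant Euler characteristics, \emph{J. Geom. Phys.} 6 (1989).
\bibitem[B]{B} U.~Bunke, $K$-theory of crossed products via homotopy theory, arXiv:2311.06562.
\bibitem[CEKN]{CEKN} S.~Chakraborty, S.~Echterhoff, J.~Kranz and S.~Nishikawa, $K$-theory of non-commutative Bernoulli shifts, arXiv:2210.09209.
\bibitem[D]{D} A.~Dress, A characterisation of solvable groups, \emph{Math. Z.} 110 (1969).
\bibitem[EP]{EP} S.~Echterhoff and O.~Pfante, Equivariant $K$-theory of finite dimensional real vector spaces, arXiv:0903.1035.
\bibitem[GS]{GS} J.~Greenlees and H.~Sadofsky, The Tate spectrum of $v_n$-periodic complex oriented theories, \emph{Math. Z.} 222 (1996).
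\bibitem[H]{H} M.~Hopkins, $K(1)$-local $E_\infty$-ring spectra, in \emph{Topological modular forms}, Math. Surveys Monogr. 201, AMS, 2014.
\bibitem[HS]{HS} M.~Hovey and H.~Sadofsky, Tate cohomology lowers chromatic Bousfield classes, \emph{Proc. Amer. Math. Soc.} 124 (1996).
\bibitem[I]{I} M.~Izumi, The $K$-theory of the flip automorphisms, \emph{Adv. Stud. Pure Math.} 80 (2019), 123--137.
\bibitem[K]{K} M.~Karoubi, Equivariant $K$-theory of real vector spaces and real vector bundles, arXiv:math/0509497.
\bibitem[Li]{Li} Y.~Li, On the equivariant $KU_G$-local sphere for finite abelian groups, arXiv:2605.30285.
\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, Derived induction and restriction theory, \emph{Geom. Topol.} 23 (2019).
\bibitem[Mc]{Mc} J.~McClure, The mod $p$ $K$-theory of $QX$, Chapter IX of \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.
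\bibitem[MN]{MN} R.~Meyer and G.~Nadareishvili, A universal coefficient theorem for actions of finite groups on $C^*$-algebras, arXiv:2406.11787.
\end{thebibliography}
\end{document}
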